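\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\bs}{\overline\sigma}

\begin{document}

\title[Optimal bounds for the Steklov $p$-Laplacian]{Optimal upper bounds and Weyl's law for the Steklov eigenvalues of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants depending only on $p$ and $n$, the best upper bound for the $k$-th variational eigenvalue of the Steklov $p$-Laplacian on a Lipschitz domain of $\R^n$ in terms of $k$, the volume, the boundary measure and the $(n-1)$-distortion. The result covers all $p>1$, $n\geq2$ and $k\geq 2$. In particular, for $p\leq n$ the supremum of the $k$-th eigenvalue over domains of unit boundary measure is of order $k^{\frac{(p-1)(n^2-p)}{n(n-1)^2}}$. For $p=2$ and $n\geq3$ this improves the bound of Colbois, El Soufi and Girouard and answers a question of Girouard and Polterovich in the negative. Under a volume constraint the optimal exponent is instead the Weyl exponent $\frac{p-1}{n-1}$. We also prove the conjectured Weyl's law for these eigenvalues on every bounded Lipschitz domain.
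\end{abstract}
\maketitle

\section{Introduction and statement of the main results}\label{intro}

Let $n\geq2$, $p>1$, and let $\Om\subset\R^n$ be a bounded connected open set with Lipschitz boundary. The Steklov problem for the $p$-Laplacian is
\begin{equation}\label{pLap}
\begin{cases}
{\rm div}(|\nabla u|^{p-2}\nabla u)=0 & \text{in }\Om,\\
|\nabla u|^{p-2}\frac{\pa u}{\pa\nu}=\sigma|u|^{p-2}u & \text{on }\pa\Om.
\end{cases}
\end{equation}
The min-max formula \eqref{minmax} defines its {\it variational eigenvalues}
$$
0=\sigma_{p,1}(\Om)<\sigma_{p,2}(\Om)\leq\cdots\leq\sigma_{p,k}(\Om)\leq\cdots\nearrow+\infty,
$$
which for $p=2$ form the classical Steklov spectrum. Throughout the paper we write
$$
a:=\frac{p-1}{n-1},\qquad \bs_{p,k}(\Om):=|\pa\Om|^{a}\sigma_{p,k}(\Om).
$$
The normalized eigenvalues $\bs_{p,k}$ are invariant under dilations. So are the {\it isoperimetric ratio} and the {\it $(n-1)$-distortion},
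$$
I(\Om):=\frac{|\pa\Om|}{|\Om|^{\frac{n-1}{n}}},\qquad
D(\Om):=\sup_{x\in\R^n,\,r>0}\frac{|\pa\Om\cap B(x,r)|}{\omega_{n-1}r^{n-1}},
$$
both of which are at least $1$. Here $\omega_m$ is the volume of the unit ball of $\R^m$. The aim of this paper is to find how large $\bs_{p,k}(\Om)$ can be when $k$, $I(\Om)$ and $D(\Om)$ are given.

The starting point is a theorem of Provenzano \cite[Theorem 1.1]{Pro}. It states that, for every $\Om$ as above and every $k$,
\begin{equation}\label{old}
\bs_{p,k}(\Om)\leq C(p,n)\,\Psi\big(k,I(\Om),D(\Om)\big),
\end{equation}
where
$$
\Psi(k,I,D):=
\begin{cases}
I^{-\frac{n-p}{n-1}}\,k^{\frac pn} & \text{if }p\leq n,\\
D^{\frac{p-n}{n-1}}\,k^{a} & \text{if }p>n.
\end{cases}
$$
The case $p=2$ is due to Colbois, El Soufi and Girouard \cite{CEG}, and it gives $\bs_{2,k}\leq C(n)k^{2/n}$. On a fixed domain, however, $\bs_{2,k}$ grows like $k^{1/(n-1)}$. Girouard and Polterovich \cite[Open Problem 5]{GP} asked whether
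\begin{equation}\label{question}
\bs_{2,k}(\Om)\leq C(n)\,k^{\frac1{n-1}}
\end{equation}
holds for all bounded Euclidean domains. Bounds with this exponent are known under convexity assumptions or with constants depending on finer geometric data, see \cite{PS,CG,Pro}. More recently, Gu and Wan \cite{GW} found the optimal dependence on $k$ under a diameter constraint when $p=2$. Explicit constants for the lowest eigenvalues are obtained in \cite{GWZ,Vin,WW}. As far as we know, the exponent $2/n$ has not been improved for general domains and \eqref{question} has remained undecided for $n\geq3$.

To state our main result, we define
\begin{equation}\label{Phi}
\Phi(k,I,D):=\min\Big\{(Ik)^{a},\ (Dk)^{a},\ I^{-\frac{n}{n-1}}(Dk)^{\frac{p}{n-1}},\ \Psi(k,I,D)\Big\}.
\end{equation}
The notation $A\asymp B$ means that $A/B$ lies between two positive constants depending only on $p$ and $n$.

\begin{thm}\label{main}
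Let $n\geq2$ and $p>1$.
\begin{enumerate}[i)]
\item For every bounded Lipschitz domain $\Om\subset\R^n$ and every $k\geq1$,
$$
\bs_{p,k}(\Om)\leq C(p,n)\,\Phi\big(k,I(\Om),D(\Om)\big).
$$
\item For every integer $k\geq2$ and all real numbers $I,D\geq1$ there is a bounded Lipschitz domain $\Om\subset\R^n$ such that
$$
I(\Om)\asymp I,\qquad D(\Om)\asymp D,\qquad \bs_{p,k}(\Om)\asymp\Phi(k,I,D).
$$
\end{enumerate}
\end{thm}

Optimizing over $I$ and $D$, we obtain the exact order of growth in the two usual shape optimization problems.

\begin{cor}\label{cor}
Let $k\geq2$, and let the suprema below be taken over all bounded Lipschitz domains of $\R^n$. For every $p>1$,
\begin{equation}\label{volume}
\sup_\Om\ |\Om|^{\frac{p-1}{n}}\sigma_{p,k}(\Om)\asymp k^{\frac{p-1}{n-1}}.
\end{equation}
For $1<p\leq n$,
\begin{equation}\label{perimeter}
\sup_\Om\ |\pa\Om|^{\frac{p-1}{n-1}}\sigma_{p,k}(\Om)\asymp k^{\alpha},\qquad \alpha:=\frac{(p-1)(n^2-p)}{n(n-1)^2}.
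\end{equation}
In particular, \eqref{question} is false for every $n\geq3$.
\end{cor}

The first two terms in \eqref{Phi} come from a single inequality. It shows that the analogue of \eqref{question} does hold, for every $p$, if $|\pa\Om|$ is replaced by the least area needed to enclose $\Om$,
$$
P^*(\Om):=\inf\big\{|\pa U|:\ U\subset\R^n\text{ bounded and open},\ \overline\Om\subset U\big\}.
$$

\begin{thm}\label{hull}
For every bounded Lipschitz domain $\Om\subset\R^n$, every $p>1$ and every $k\geq1$,
$$
\sigma_{p,k}(\Om)\leq C(p,n)\left(\frac{k}{P^*(\Om)}\right)^{\frac{p-1}{n-1}}.
$$
\end{thm}

The domains realizing \eqref{perimeter} have to change with $k$ when $p<n$. Indeed, on each fixed domain we prove the Weyl's law conjectured in \cite[(1.5)]{Pro}.

\begin{thm}\label{weyl}
For every $n\geq2$ and $p>1$ there is a constant $C_S(p,n)\in(0,+\infty)$ such that, for every bounded Lipschitz domain $\Om\subset\R^n$,
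$$
\lim_{k\to+\infty}\frac{|\pa\Om|^{\frac{p-1}{n-1}}\sigma_{p,k}(\Om)}{k^{\frac{p-1}{n-1}}}=C_S(p,n).
$$
\end{thm}

Some comments on these statements are in order.

\begin{rem}[The case $p\leq n$]
For $p<n$ we have $a<\alpha<\frac pn$. For instance, when $p=2$ and $n=3$ the optimal exponent is $\frac7{12}$, the Weyl exponent is $\frac12$ and the exponent of \cite{CEG} is $\frac23$. For $p<n$, none of the four terms in \eqref{Phi} can be dropped. Moreover $P^*(\Om)\geq|\pa\Om|$ when $\Om$ is outward minimizing, that is, when no bounded set containing $\Om$ has smaller perimeter. By Theorem \ref{hull}, \eqref{question} and its analogue for every $p$ are true in this class, which contains the convex domains.
\end{rem}

\begin{rem}[The case $p>n$]
Here $\sup_\Om\bs_{p,k}(\Om)=+\infty$ for $k\geq2$, as shown in \cite{Pro}. Theorem \ref{main} gives the bound $\bs_{p,k}\leq C(I(\Om)k)^a$, which does not involve the distortion. It also shows that \eqref{old} is attained for every $k\geq2$ when $I(\Om)\asymp D(\Om)$, while it can be arbitrarily far from optimal otherwise. The term $(Dk)^a$ is redundant for $p\geq n$.
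\end{rem}

\begin{rem}[On Weyl's law]
For $p=2$, Theorem \ref{weyl} is due to Karpukhin, Lagac\'e and Polterovich \cite{KLP} in the plane and to Rozenblum \cite{Roz} in all dimensions. For general $p$, Pinasco \cite{Pin} obtained asymptotic upper and lower bounds. For the Dirichlet $p$-Laplacian, Weyl's law is known when the Krasnoselskii genus is replaced by the cohomological index \cite{Maz} or by the cogenus \cite{Bob}. Those proofs use a superadditivity property which is not known for the genus, see \cite{Bob}. Our proof needs only subadditivity. It does not give the value of $C_S(p,n)$.
\end{rem}

To prove Theorem \ref{hull} we place one test function near each of $k$ well separated points of a level set of ${\rm dist}(\cdot,\Om)$. The local construction is an iteration of the relative isoperimetric inequality. For $p=2$, such an argument is due to Bogosel, Bucur and Giacomini \cite{BBG}, and Gu and Wan \cite{GW} used it to produce test functions along a diameter. The third term in \eqref{Phi} is a variant of a bound of Colbois and Gittins \cite{CG} for $p=2$. The extremal domains are perforated slabs. The idea of simulating an interior density by small holes comes from Girouard, Henrot and Lagac\'e \cite{GHL}, see also \cite{GKL}; we need only a one-sided estimate, which we prove directly. Finally, the proof of Theorem \ref{weyl} compares a domain with many copies of another one, in the spirit of Liokumovich, Marques and Neves \cite{LMN}.

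Section \ref{pre} contains notation and preliminary lemmas. The upper bounds are proved in Section \ref{upper}. In Section \ref{examples} we construct the extremal domains and prove Corollary \ref{cor}. Section \ref{sec_weyl} is devoted to Theorem \ref{weyl}.

\section{Preliminaries and notation}\label{pre}

The symbol $|\cdot|$ stands for Lebesgue measure or for $(n-1)$-dimensional Hausdorff measure, according to the set, and boundary integrals are taken with respect to the latter. Balls $B(x,r)$ are open, and $w_G$ is the mean of a function $w$ over a box $G$. The letters $c,C$ denote positive constants depending only on $p$ and $n$, whose values may change from line to line.

The Krasnoselskii genus $\gamma(F)$ of a compact symmetric subset $F\not\ni0$ of a Banach space is the least $j$ for which there is a continuous odd map $F\to\R^j\setminus\{0\}$, with $\gamma(\emptyset)=0$. The variational eigenvalues are
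\begin{equation}\label{minmax}
\sigma_{p,k}(\Om):=\inf_{F\in\Gamma_k}\max_{u\in F}\mathcal R_p(u),\qquad
\mathcal R_p(u):=\frac{\int_\Om|\nabla u|^p}{\int_{\pa\Om}|u|^p},
\end{equation}
where $\Gamma_k$ is the family of compact symmetric sets $F\subset W^{1,p}(\Om)$ with $\gamma(F)\geq k$ whose elements have non-zero trace (see \cite{Le,Pro}). Note that $\sigma_{p,k}(t\Om)=t^{1-p}\sigma_{p,k}(\Om)$. We use the following standard properties of the genus, see \cite[Chapter 7]{Rab}.
\begin{enumerate}[(G1)]
\item If $f$ is continuous, odd and non-vanishing on $F$, then $\gamma(f(F))\geq\gamma(F)$.
\item $\gamma(F_1\cup F_2)\leq\gamma(F_1)+\gamma(F_2)$.
\item The unit sphere of a $k$-dimensional subspace has genus $k$.
\item If $X$ is a closed subspace of codimension $d$, then $\gamma(F\cap X)\geq\gamma(F)-d$.
\end{enumerate}

\begin{lem}\label{test}
\begin{enumerate}[i)]
\item If $u_1,\dots,u_k\in W^{1,p}(\Om)$ have non-zero traces and pairwise disjoint supports, then $\sigma_{p,k}(\Om)\leq\max_i\mathcal R_p(u_i)$.
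\item If $\int_{\pa\Om}|u|^p\leq\Lambda\int_\Om|\nabla u|^p$ on a closed subspace of $W^{1,p}(\Om)$ of codimension at most $k-1$, then $\sigma_{p,k}(\Om)\geq1/\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
For i), use the unit sphere of the span of the $u_i$ in \eqref{minmax}. For ii), every $F\in\Gamma_k$ meets the subspace, by (G4).
\end{proof}

We recall the relative isoperimetric inequality \cite[Chapter 3]{AFP}: if $U$ is open, $|\pa U|<\infty$ and $B$ is a ball, then
\begin{equation}\label{reliso}
\min\big\{|U\cap B|,|B\setminus U|\big\}^{\frac{n-1}n}\leq C\,|\pa U\cap B|.
\end{equation}
The next lemma is classical. It combines Gustin's boxing inequality \cite{Gus} with the trace inequality of Meyers and Ziemer \cite{MZ}. We include the proof to make the dependence of the constants clear.

\begin{lem}\label{box}
Let $\mu$ be a Borel measure such that $\mu(B(x,r))\leq\Delta r^{n-1}$ for all $x$ and $r$.
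\begin{enumerate}[i)]
\item For every bounded open set $U$ we have $\mu(U)\leq C\Delta|\pa U|$.
\item If $G$ is a box with sides between $h$ and $3h$, and $w$ is Lipschitz, then
\begin{equation}\label{trace}
\int_{\overline G}|w-w_G|^p\,d\mu\leq C\Delta h^{p-1}\int_G|\nabla w|^p.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
i) Assume $|\pa U|<\infty$. By continuity, each $x\in U$ is the center of a ball exactly half of whose volume lies in $U$. By Vitali's covering lemma there are disjoint such balls $B(x_i,r_i)$ with $U\subset\bigcup_iB(x_i,5r_i)$. By \eqref{reliso}, $\sum_ir_i^{n-1}\leq C|\pa U|$, and i) follows.

ii) Let $\phi$ be smooth and supported in a ball of radius $Ch$. We apply i) to the sets $\{|\phi|>t\}$, and then use the coarea formula and the H\"older and Poincar\'e inequalities:
$$
\int|\phi|^pd\mu\leq C\Delta\int|\phi|^{p-1}|\nabla\phi|\,dx\leq C\Delta h^{p-1}\int|\nabla\phi|^p\,dx.
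$$
By mollification this holds for Lipschitz $\phi$. By reflection, cut-off and the Poincar\'e inequality on $G$, the function $(w-w_G)|_G$ has such an extension $\phi$ with $\int|\nabla\phi|^p\leq C\int_G|\nabla w|^p$.
\end{proof}

When $\mu$ is the surface measure of a Lipschitz hypersurface, \eqref{trace} extends by density to Sobolev functions. We shall use it in this form. Recall that the surface measure of the boundary of a convex set satisfies the hypothesis with $\Delta=n\omega_n$.

\section{Proof of the upper bounds}\label{upper}

We begin with the local construction of test functions.

\begin{lem}\label{local}
Let $x\in\R^n$ and $r={\rm dist}(x,\Om)>0$. There is a Lipschitz function $u$, supported in $\overline{B(x,3r)}$ and with non-zero trace on $\pa\Om$, such that $\mathcal R_p(u)\leq Cr^{1-p}$.
\end{lem}
\begin{proof}
By scaling we may assume $r=1$. Let $B_t=B(x,t)$ and $v(t)=|\Om\cap B_t|$. Then $v(2)>0$ and $B_1\cap\Om=\emptyset$. For $2\leq t\leq3$ we thus have $|B_t\setminus\Om|\geq\omega_n\geq3^{-n}v(t)$, and \eqref{reliso} gives
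$$
|\pa\Om\cap B_t|\geq c\,v(t)^{\frac{n-1}n}.
$$
Set $t_j=2+2^{-j}$ and $M=3^n\omega_n$. The inequality $v(t_j)\leq M2^{-npj}$ holds for $j=0$. It fails for large $j$, because $v(t_j)\geq v(2)>0$. Hence there is $j\geq0$ such that
$$
v(t_j)\leq M2^{-npj},\qquad v(t_{j+1})>M2^{-np(j+1)}.
$$
Let $u$ be the radial function equal to $1$ on $B_{t_{j+1}}$, equal to $0$ outside $B_{t_j}$, and affine in the radius in between. Then
$$
\int_\Om|\nabla u|^p\leq2^{p(j+1)}v(t_j)\leq C2^{-(n-1)pj},\qquad
\int_{\pa\Om}|u|^p\geq c\,v(t_{j+1})^{\frac{n-1}n}\geq c\,2^{-(n-1)pj}.
$$
Therefore $\mathcal R_p(u)\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
By the isoperimetric inequality $P^*(\Om)>0$. Define $r>0$ by
$$
k\,n\omega_n(7r)^{n-1}=P^*(\Om).
$$
Let $x_1,\dots,x_N$ be a maximal family of points of the compact set $\{{\rm dist}(\cdot,\Om)=r\}$ with mutual distances at least $7r$. The balls $B(x_i,7r)$ cover this set. Hence the bounded open set
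$$
U=\{{\rm dist}(\cdot,\Om)<r\}\cup\bigcup_{i=1}^NB(x_i,7r)
$$
contains $\overline\Om$, and its boundary lies in $\bigcup_i\pa B(x_i,7r)$. It follows that $P^*(\Om)\leq Nn\omega_n(7r)^{n-1}$, that is, $N\geq k$. The functions given by Lemma \ref{local} at $x_1,\dots,x_k$ have disjoint supports, so Lemma \ref{test} yields $\sigma_{p,k}(\Om)\leq Cr^{1-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
The bound by the fourth term in \eqref{Phi} is \eqref{old}. Let $\mu$ be the surface measure of $\pa\Om$. The isoperimetric inequality and Lemma \ref{box} i) give, respectively,
$$
P^*(\Om)\geq c\,|\Om|^{\frac{n-1}n}=c\,\frac{|\pa\Om|}{I(\Om)},\qquad P^*(\Om)\geq c\,\frac{|\pa\Om|}{D(\Om)}.
$$
The bounds by the first two terms now follow from Theorem \ref{hull}.

For the third term, define $m$ and $r$ by
$$
m=\frac{|\pa\Om|}{4\cdot3^nk}=D(\Om)\,\omega_{n-1}(\sqrt n\,r)^{n-1}.
$$
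Partition $\R^n$ into the half-open cubes of a grid of mesh $r$. Each cube has $\mu$-measure at most $m$. Divide the cubes into $3^n$ classes according to their indices modulo $3$. One class has total measure at least $4km$, and its cubes are at mutual distance at least $2r$. Adding cubes of this class one at a time, we form $2k$ disjoint unions of cubes $A_1,\dots,A_{2k}$ with $m\leq\mu(A_i)<2m$.

The functions $u_i=(1-2\,{\rm dist}(\cdot,A_i)/r)_+$ have disjoint supports, and at least $k$ of these supports meet $\Om$ in a set of volume at most $|\Om|/k$. For the corresponding functions,
$$
\mathcal R_p(u_i)\leq\frac{2^p|\Om|}{r^pkm}\leq C\,\frac{|\Om|}{|\pa\Om|}\left(\frac{D(\Om)k}{|\pa\Om|}\right)^{\frac p{n-1}}.
$$
We conclude by applying Lemma \ref{test} and multiplying by $|\pa\Om|^a$.
\end{proof}

\section{Domains with prescribed isoperimetric ratio and distortion and large variational eigenvalues}\label{examples}

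Let $L$ be a positive integer, let $R=(0,L)^{n-1}\times(0,1)$, and let $\beta\in L^\infty(R)$ be non-negative. For $\varepsilon$ the inverse of a large integer, divide $R$ into cubes of side $\varepsilon$, which we call cells. From each cell $Q$ with $\int_Q\beta>0$ remove the closed concentric ball $B_Q$ such that
$$
|\pa B_Q|=\int_Q\beta.
$$
The radii are $O(\varepsilon^{n/(n-1)})$. We take $\varepsilon$ so small that they are at most $\varepsilon/8$ and that $\varepsilon\|\beta\|_\infty\leq1$. The resulting set $\Om_\varepsilon$ is a Lipschitz domain, and
\begin{equation}\label{sizes}
\tfrac12L^{n-1}\leq|\Om_\varepsilon|\leq L^{n-1},\qquad|\pa\Om_\varepsilon|=|\pa R|+\int_R\beta.
\end{equation}

\begin{lem}\label{holes}
Let $\Lambda>0$, and assume that
\begin{equation}\label{limit}
\int_{\pa R}|w|^p+\int_R\beta|w|^p\leq\Lambda\int_R|\nabla w|^p
\end{equation}
on a closed subspace $X\subset W^{1,p}(R)$ of codimension at most $k-1$. Then $\sigma_{p,k}(\Om_\varepsilon)\geq c/\Lambda$ for all sufficiently small $\varepsilon$.
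\end{lem}
\begin{proof}
Fix a bounded linear extension operator from the annulus $\{1<|x|<2\}$ to the ball $\{|x|<2\}$. Subtracting the mean before extending and adding it back afterwards, we may assume that it multiplies the $L^p$ norm of the gradient by at most $C$. This property is invariant under scaling. Using the operator around each hole, we obtain a continuous linear map $u\mapsto w$ from $W^{1,p}(\Om_\varepsilon)$ to $W^{1,p}(R)$, with $w=u$ on $\Om_\varepsilon$ and
$$
\int_R|\nabla w|^p\leq C\int_{\Om_\varepsilon}|\nabla u|^p.
$$
In each cell, \eqref{trace} and the Poincar\'e inequality give
\begin{align*}
\int_{\pa B_Q}|w|^p&\leq C|w_Q|^p\int_Q\beta+C\varepsilon^{p-1}\int_Q|\nabla w|^p\\
&\leq C\int_Q\beta|w|^p+C\big(\|\beta\|_\infty\varepsilon^p+\varepsilon^{p-1}\big)\int_Q|\nabla w|^p.
\end{align*}
Summing over the cells, we get $\int_{\pa\Om_\varepsilon}|u|^p\leq C(\Lambda+\varepsilon^{p-1})\int_{\Om_\varepsilon}|\nabla u|^p$ whenever $w\in X$. The claim follows from Lemma \ref{test} ii).
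\end{proof}

The subspace $X$ will be built with the help of the following lemma.

\begin{lem}\label{cube}
Let $Q=(0,1)^n$, let $N$ be a positive integer and let $0<\ell\leq1$. There is a closed subspace of $W^{1,p}(Q)$ of codimension at most $N$ on which
$$
\int_{\pa Q}|w|^p\leq CN^{-a}\int_Q|\nabla w|^p,\qquad\int_Q|w|^p\leq CN^{-\frac pn}\int_Q|\nabla w|^p,
$$
and on which, if $p>n$, also
$$
\int_{(0,\ell)^{n-1}\times\{0\}}|w|^p\leq C\ell^{p-1}N^{-a}\int_Q|\nabla w|^p.
$$
\end{lem}
\begin{proof}
Suppose first that $N\geq6n$. Let $m=\lfloor(N/6n)^{1/(n-1)}\rfloor$ and $m'=\lfloor(N/3)^{1/n}\rfloor$. We require $w$ to have mean zero on
\begin{itemize}
\item the cubes of the subdivision of $Q$ of mesh $1/m$ which touch $\pa Q$;
\item all the cubes of the subdivision of $Q$ of mesh $1/m'$;
\item the $m^{n-1}$ cubes of side $\ell/m$ which tile $(0,\ell)^{n-1}\times(0,\ell/m)$.
\end{itemize}
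Each family contains at most $N/3$ cubes. The three inequalities follow by summing, over the respective family, \eqref{trace}, the Poincar\'e inequality, and \eqref{trace} again.

If $N<6n$, one condition suffices. For $p\leq n$ we impose $w_Q=0$. For $p>n$ we impose $w(0)=0$, and use Morrey's inequality $\sup_{(0,s)^n}|w|^p\leq Cs^{p-n}\int_Q|\nabla w|^p$ with $s=1$ and $s=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
Given $k\geq2$ and $I,D\geq1$, set
$$
J=\min\{I,D\},\qquad L=\big\lceil(I/J)^{\frac n{n-1}}\big\rceil,\qquad\ell=L\,(J/D)^{\frac1{n-1}},
$$
and $P=JL^{n-1}=D\ell^{n-1}$. Thus $\ell=L$ if $D\leq I$, while $\ell<L=1$ if $D>I$. For a small $t$ with $0<t<\min\{\ell,1\}$ and $Dt^{n-1}\leq1$, let
$$
\beta=
\begin{cases}
J+\dfrac Dt\,\mathbf 1_{(0,t)^n} & \text{if }p\leq n,\\[2mm]
\dfrac Dt\,\mathbf 1_{(0,\ell)^{n-1}\times(0,t)} & \text{if }p>n.
\end{cases}
$$
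We shall take $\Om=\Om_\varepsilon$, choosing first $t$ and then $\varepsilon<t$ small enough.

\smallskip
{\bf Geometry of $\Om$.} By \eqref{sizes}, $|\pa\Om|\asymp P$ and $I(\Om)\asymp JL^{\frac{n-1}n}\asymp I$.

The boundary of $R$ has measure at most $Cr^{n-1}$ in any ball of radius $r$. If $r\leq\varepsilon$, the ball meets at most $3^n$ cells, so the holes also contribute at most $Cr^{n-1}$. If $r>\varepsilon$, the cells which meet the ball lie in the concentric ball of radius $(1+\sqrt n)r$. Since the integral of $\beta$ along any vertical line is at most $2D$, the holes then contribute at most $CDr^{n-1}$. Hence $D(\Om)\leq CD$. Conversely, the cells which meet $(0,t)^n$ lie in $B(0,2\sqrt n\,t)$ and carry boundary measure at least $Dt^{n-1}$. Thus $D(\Om)\asymp D$.

\smallskip
{\bf Reduction to an inequality on $R$.} Let $\Lambda=P^a/\Phi(k,I,D)$. In view of part i) and Lemma \ref{holes}, it remains to prove \eqref{limit} with $C\Lambda$ in place of $\Lambda$. Put $\kappa=k/L^{n-1}$. Inserting $P=JL^{n-1}=D\ell^{n-1}$ and $I\asymp JL^{(n-1)/n}$ in the terms of \eqref{Phi}, we find
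\begin{equation}\label{terms}
\begin{aligned}
\kappa^{-a}&\leq\Lambda,& D\kappa^{-\frac p{n-1}}&\leq C\Lambda\quad\text{if }D\leq I,\\
J\kappa^{-\frac pn}&\leq C\Lambda\quad\text{if }p\leq n,\qquad& D\ell^{p-1}k^{-a}&\leq\Lambda\quad\text{if }p>n.
\end{aligned}
\end{equation}
Let $\Sigma=(0,\ell)^{n-1}\times\{0\}$, and define
$$
\mathcal M(w)=\int_{\pa R}|w|^p+
\begin{cases}
J\int_R|w|^p & \text{if }p\leq n,\\
D\int_\Sigma|w|^p & \text{if }p>n.
\end{cases}
$$
We claim that there is a closed subspace $X$ of codimension at most $k-1$, independent of $t$, on which
\begin{equation}\label{M}
\mathcal M(w)\leq C\Lambda\int_R|\nabla w|^p.
\end{equation}

This claim implies what we need. If $p>n$, integration along vertical segments gives
$$
\int_R\beta|w|^p\leq CD\int_\Sigma|w|^p+CDt^{p-1}\int_R|\nabla w|^p.
$$
If $p\leq n$, choose $q>\frac{np}{n-1}$ such that $W^{1,p}(R)\subset L^q(R)$, which is possible since $p>1$. By H\"older's inequality, the Sobolev inequality and \eqref{M}, for $w\in X$ we have
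$$
\frac Dt\int_{(0,t)^n}|w|^p\leq Dt^{\,n-1-\frac{np}q}\|w\|_{L^q(R)}^p\leq Kt^{\,n-1-\frac{np}q}\int_R|\nabla w|^p,
$$
with $K$ independent of $t$. In both cases the power of $t$ is positive, so \eqref{limit} holds with constant $C\Lambda$ for small $t$. To prove the claim we distinguish two cases.

\smallskip
{\bf Case $k\leq L^{n-1}$.} Here $L>1$, so that $J=D<I$. Let $m=\lfloor(k-1)^{1/(n-1)}\rfloor$ and $s=L/m$. Then $s\geq1$ and $s\asymp\kappa^{-1/(n-1)}$. Divide $R$ into $m^{n-1}\leq k-1$ translates of $(0,s)^{n-1}\times(0,1)$, and let $X$ consist of the functions with mean zero on each of them. The Poincar\'e inequality gives $\int_R|w|^p\leq Cs^p\int_R|\nabla w|^p$ on $X$. The trace inequality on the unit cubes which make up $R$ then gives
$$
\int_{\pa R}|w|^p\leq C\int_R\big(|w|^p+|\nabla w|^p\big)\leq Cs^p\int_R|\nabla w|^p.
$$
Since $\Sigma\subset\pa R$, we obtain $\mathcal M(w)\leq CDs^p\int_R|\nabla w|^p$. Now \eqref{M} follows from \eqref{terms}.

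\smallskip
{\bf Case $k>L^{n-1}$.} Let $N=\lfloor(k-1)/L^{n-1}\rfloor$, so that $N\geq1$ and $N\asymp\kappa$. On each of the $L^{n-1}$ unit cubes of $R$ we impose the conditions of Lemma \ref{cube}, with $\min\{\ell,1\}$ in place of $\ell$. This defines a subspace $X$ of codimension at most $k-1$. On $X$ the integrals of $|w|^p$ over $\pa R$ and $R$ are at most $C\kappa^{-a}\int_R|\nabla w|^p$ and $C\kappa^{-p/n}\int_R|\nabla w|^p$, respectively. If $p>n$, we also have
$$
\int_\Sigma|w|^p\leq C\ell^{p-1}k^{-a}\int_R|\nabla w|^p.
$$
Indeed, if $\ell=L$ then $\kappa^{-a}=\ell^{p-1}k^{-a}$, while if $\ell<L=1$ then $\kappa=k$. Again \eqref{M} follows from \eqref{terms}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The upper bound in \eqref{volume} is the inequality $\bs_{p,k}\leq C(I(\Om)k)^a$. The lower bound is Theorem \ref{main} ii) with $I=D=1$, since $\Phi(k,1,1)=k^a$.

Let $p\leq n$ and $I_k=k^{\frac{n-p}{n(n-1)}}$. As functions of $I$, the quantity $(Ik)^a$ is increasing and $I^{-\frac{n-p}{n-1}}k^{\frac pn}$ is non-increasing. Both are equal to $k^\alpha$ at $I=I_k$. Hence $\Phi(k,I,D)\leq k^\alpha$ for all $I$ and $D$. For $I=D=I_k$, the third term in \eqref{Phi} equals $k^{\frac p{n-1}-\frac pn}k^\alpha\geq k^\alpha$, so $\Phi(k,I_k,I_k)=k^\alpha$. Theorem \ref{main} now gives \eqref{perimeter}. Finally, $\alpha=a\big(1+\frac{n-p}{n(n-1)}\big)>a$ when $p<n$.
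\end{proof}

\begin{rem}
The domains above can be made smooth. Rounding the edges of $R$ amounts to a bi-Lipschitz map with constant depending only on $n$, and this changes all the quantities involved by bounded factors. The domains have many boundary components, and we make no claim about optimality under topological restrictions.
\end{rem}

\section{Proof of Weyl's law}\label{sec_weyl}

Let $N_\Om(\lambda)$ be the number of indices $k$ with $\sigma_{p,k}(\Om)<\lambda^{p-1}$. By \eqref{minmax}, it is the largest genus of a compact symmetric subset of
$$
\Big\{u\in W^{1,p}(\Om):\ \int_\Om|\nabla u|^p<\lambda^{p-1}\int_{\pa\Om}|u|^p\Big\}.
$$
Moreover $N_{t\Om}(\lambda)=N_\Om(t\lambda)$.

Let $0<\delta<\frac12$. A {\it $\delta$-flat patch of size $r$} for $\Om$ is a box which, in suitable Cartesian coordinates $y$, has the form $Q=(0,r)^{n-1}\times(-r,r)$ and satisfies
\begin{enumerate}[(P1)]
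\item $Q\cap\{y_n\geq\delta r\}\subset\Om$ and $Q\cap\{y_n\leq-\delta r\}\cap\overline\Om=\emptyset$;
\item $|\pa\Om\cap Q|\leq(1+\delta)r^{n-1}$.
\end{enumerate}
By (P1), every vertical segment crossing $Q$ meets $\pa\Om$. Therefore, for every Borel set $S\subset(0,r)^{n-1}$,
\begin{equation}\label{column}
|S|\leq\big|\pa\Om\cap(S\times(-r,r))\big|\leq|S|+\delta r^{n-1}.
\end{equation}
The lower bound follows by projection. The upper bound follows from (P2) and the lower bound for the complement of $S$.

\begin{lem}\label{patches}
For every sufficiently small $r$, the domain $\Om$ has $m$ pairwise disjoint $\delta$-flat patches of size $r$, with $(1-\delta)|\pa\Om|\leq mr^{n-1}\leq|\pa\Om|$.
\end{lem}
\begin{proof}
Let $\tau=\delta^2/(2n)$. For a unit vector $e$ and $\rho>0$, let $H(e,\rho)$ be the closed set of those $x\in\pa\Om$ such that
$$
x+z\in\Om\ \text{ and }\ x-z\notin\overline\Om\qquad\text{whenever }|z|<\rho\ \text{ and }\ z\cdot e>\tau|z|.
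$$
Fix a finite $\frac\tau2$-dense set of unit vectors. By Rademacher's theorem, almost every $x\in\pa\Om$ belongs to $H(e,\rho)$ for some $e$ in this set and some $\rho>0$. Hence there are $\rho>0$ and finitely many disjoint compact sets $H_j\subset H(e_j,\rho)$, of diameter less than $\rho$, with $\sum_j|H_j|\geq(1-\tau)|\pa\Om|$. For $x,x'\in H_j$ we have $|(x-x')\cdot e_j|\leq\tau|x-x'|$. Thus the projection of $H_j$ onto $e_j^\perp$ has measure at least $(1-\tau)^{n-1}|H_j|$.

Take a grid of mesh $r$ in $e_j^\perp$. For each closed cell which meets this projection, choose a point $x\in H_j$ lying over the cell. Consider the open box of height $2r$ over the cell whose middle plane passes through $x$. For small $r$ all these boxes are pairwise disjoint. They satisfy (P1), since their points are within distance $\sqrt n\,r$ of $x$ and $\tau\sqrt n<\delta$. Their number $m_0$ satisfies $m_0r^{n-1}\geq(1-n\tau)|\pa\Om|$.

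Each box contains boundary measure at least $r^{n-1}$. If $m_1$ of them violate (P2), then $(m_0+\delta m_1)r^{n-1}\leq|\pa\Om|$, and so $m_1r^{n-1}\leq n\tau|\pa\Om|/\delta$. We discard these boxes, and conclude by noting that $n\tau+n\tau/\delta\leq\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
Set $f_\Om(\lambda)=N_\Om(\lambda)/(|\pa\Om|\lambda^{n-1})$. We shall prove that any two bounded Lipschitz domains $\Om,\Om'$ satisfy
\begin{equation}\label{compare}
\limsup_{\lambda\to+\infty}f_\Om(\lambda)\leq\liminf_{\lambda\to+\infty}f_{\Om'}(\lambda).
\end{equation}
Then $f_\Om$ has a limit $c_0$ which does not depend on $\Om$. For the unit cube $\sigma_{p,k}\asymp k^a$ when $k\geq2$, by Theorem \ref{hull} and Lemmas \ref{test} and \ref{cube}. Hence $0<c_0<\infty$, and the theorem follows with $C_S(p,n)=c_0^{-a}$.

In what follows, $K$ denotes constants depending only on $p,n,\Om,\Om'$. Fix a small $h>0$ and an integer $q\geq16$, and set
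$$
r=q^5h,\qquad\delta=q^{-1}(h/r)^{n-1}.
$$
Note that $\delta r\leq h/q$. For large $\lambda$ and $\lambda'$, Lemma \ref{patches} provides $m$ disjoint $\delta$-flat patches $Q_1,\dots,Q_m$ of size $r$ for $U=\lambda\Om$, and $m'$ such patches for $U'=\lambda'\Om'$. Let $W$ be the union of $b=\lceil m/m'\rceil$ translates of $U'$, placed far apart. It has $m$ disjoint patches $Q_1',\dots,Q_m'$. We identify $Q_i$ and $Q_i'$ through their coordinates $y$.

Fix a ball $B\supset\overline\Om$. Rescaling a fixed extension operator, we extend each $u\in W^{1,p}(U)$ to $\lambda B$, linearly and continuously, in such a way that
$$
\|\nabla u\|_{L^p(\lambda B)}\leq KE,\qquad E:=\|\nabla u\|_{L^p(U)}.
$$
For large $\lambda$, all the boxes used below lie in $\lambda B$.

\smallskip
{\bf Step 1: a subspace of small codimension.} For $s=1,2$ let $Q_i^{(s)}\subset Q_i$ be the box
$$
Q_i^{(s)}=\Big[\frac{sr}q,\,r-\frac{sr}q\Big)^{n-1}\times\Big(-\frac r{4s},\frac r{4s}\Big),
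$$
and let $Z=\pa U\setminus\bigcup_iQ_i^{(1)}$. Let $X$ be the space of those $u\in W^{1,p}(U)$ whose extension has mean zero on
\begin{itemize}
\item the $2q^{2n}$ cubes of side $r/q^2$ which tile each $Q_i$;
\item the closed cubes of a fixed grid of mesh $h$ which meet $Z$.
\end{itemize}
The first family has $2q^{2n}m\leq2q^{5-3n}h^{1-n}|\pa U|$ members, and $5-3n\leq-1$.

To count the second family, choose a point $z\in Z$ in each of its cubes. The balls $B(z,h)$ have overlap at most $C$ and do not meet any $Q_i^{(2)}$. Since $\Om$ is Lipschitz, for large $\lambda$ each of them contains boundary measure at least $h^{n-1}/K$. On the other hand, by \eqref{column} and Lemma \ref{patches},
$$
\Big|\pa U\setminus\bigcup_iQ_i^{(2)}\Big|\leq\Big(1-(1-\delta)(1-4/q)^{n-1}\Big)|\pa U|\leq\frac Cq|\pa U|.
$$
Thus the codimension $d$ of $X$ satisfies
\begin{equation}\label{codim}
d\leq Kq^{-1}h^{1-n}|\pa U|.
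\end{equation}
For $u\in X$, the Poincar\'e inequality and \eqref{trace} give
\begin{equation}\label{small}
\|u\|_{L^p(\bigcup_iQ_i)}\leq K\frac r{q^2}E,\qquad\|u\|_{L^p(Z)}\leq Kh^{1-\frac1p}E.
\end{equation}
Here we have used that $D(U)=D(\Om)$.

\smallskip
{\bf Step 2: transplantation.} Let $\chi$ be a smooth function with compact support in $(0,r)^{n-1}\times(-r/2,r/2)$, such that $0\leq\chi\leq1$, $\chi=1$ on $Q_i^{(1)}$ and $|\nabla\chi|\leq Cq/r$. Define a continuous linear map $T:X\to W^{1,p}(W)$ by
$$
Tu(y)=\chi(y)\,u(y_1,\dots,y_{n-1},y_n+h)\quad\text{in }W\cap Q_i',
$$
where $u$ is read in $Q_i$, and by $Tu=0$ outside the patches. Since $h\geq2\delta r$, property (P1) shows that the upward translation by $h$ sends $W\cap Q_i'\cap{\rm supp}\,\chi$ into $U\cap Q_i$. Together with \eqref{small}, this gives
\begin{equation}\label{energy}
\|\nabla Tu\|_{L^p(W)}\leq(1+K/q)E.
\end{equation}

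To compare the boundary norms, partition the base of each $Q_i^{(1)}$ into half-open $(n-1)$-dimensional cubes $S$ of side $h$. Consider the disjoint boxes $G=S\times(-h,2h)$, and set
$$
A=\Big(\sum_Gh^{n-1}|u_G|^p\Big)^{1/p},
$$
where the sum runs over the boxes of all the patches. The part of $\pa U\cap Q_i$ lying over $S$ is contained in $G$, and by \eqref{column} its measure is at most $(1+1/q)h^{n-1}$. The part of $\pa W\cap Q_i'$ lying over $S$ has measure at least $h^{n-1}$. We have $\chi=1$ on it, and its upward translate by $h$ is contained in $G$. We apply \eqref{trace} in each $G$ to both surfaces. Using Minkowski's inequality and \eqref{small}, we obtain
$$
\|u\|_{L^p(\pa U)}\leq(1+1/q)A+Kh^{1-\frac1p}E,\qquad\|Tu\|_{L^p(\pa W)}\geq A-Kh^{1-\frac1p}E.
$$
Combining these inequalities with \eqref{energy}, we see that every $u\in X$ with $E<\|u\|_{L^p(\pa U)}$ satisfies
\begin{equation}\label{theta}
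\int_W|\nabla Tu|^p<\theta^{p-1}\int_{\pa W}|Tu|^p,\qquad\text{where }\ \theta^{1-\frac1p}:=\frac{1+K/q}{(1+1/q)^{-1}-Kh^{1-\frac1p}}.
\end{equation}
The denominator is positive for small $h$, and $\theta$ does not depend on $\lambda$ or $\lambda'$.

\smallskip
{\bf Step 3: counting.} Let $F$ be a compact symmetric set of genus $N_U(1)=N_\Om(\lambda)$ on which $E<\|u\|_{L^p(\pa U)}$, and let $F'=T(F\cap X)$. By (G4) and (G1), $\gamma(F')\geq N_\Om(\lambda)-d$.

We write each $v\in F'$ as $(v_1,\dots,v_b)$ with $v_j\in W^{1,p}(U')$, and set
$$
g_j(v)=\theta^{p-1}\int_{\pa U'}|v_j|^p-\int_{U'}|\nabla v_j|^p.
$$
By \eqref{theta}, $\max_jg_j>0$ on $F'$. The sets $F_j'=\{v\in F':g_j(v)=\max_ig_i(v)\}$ are compact and symmetric, and they cover $F'$. Applying (G1) to the map $v\mapsto v_j$, we find $\gamma(F_j')\leq N_{U'}(\theta)=N_{\Om'}(\theta\lambda')$. By (G2),
$$
N_\Om(\lambda)\leq d+b\,N_{\Om'}(\theta\lambda'),\qquad\text{with }\ b\leq1+\frac{|\pa U|}{(1-\delta)|\pa U'|}.
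$$
We divide by $|\pa U|=\lambda^{n-1}|\pa\Om|$ and let $\lambda\to+\infty$. By \eqref{codim}, for all large $\lambda'$,
$$
\limsup_{\lambda\to+\infty}f_\Om(\lambda)\leq Kq^{-1}h^{1-n}+\frac{\theta^{n-1}}{1-\delta}\,f_{\Om'}(\theta\lambda').
$$
Finally we take the lower limit as $\lambda'\to+\infty$, then let $q\to+\infty$, and then $h\to0$. In this limit $\delta\to0$ and $\theta\to1$, and we obtain \eqref{compare}.
\end{proof}

\end{document}
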